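\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\df}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}(\kappa,\tau)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ph}{\varphi}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vE}{\mathbf{E}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\vT}{\mathbf{T}}
\newcommand{\vV}{\mathbf{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Equidistant surfaces in $\E$-spaces]{Equidistant surfaces of constant mean curvature in $\E$-spaces}
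\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a simply connected homogeneous $3$-manifold with $4$-dimensional isometry group, two equidistant surfaces can both have constant mean curvature only if they are open parts of homogeneous surfaces. The result is local, the distance is arbitrary, and the number two is optimal. We also prove that a surface of constant mean curvature has a Weingarten equidistant surface if and only if it is tangent to a nonzero Killing field.
\end{abstract}

\maketitle

\section{Introduction}

To ask that a hypersurface be isoparametric is to impose a whole interval of conditions: the hypersurface and each nearby equidistant one must have constant mean curvature. One may wonder how many of these conditions are needed. In $\R^3$ two are not enough. By a classical theorem of Bonnet, every umbilic-free surface of constant mean curvature $H\neq0$ has a second surface of constant mean curvature at distance $1/H$, and a surface of constant Gaussian curvature halfway between them; see~\cite[\S5]{HTZ} for the other space forms.

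After the space forms, the most symmetric simply connected homogeneous $3$-manifolds are the spaces $\E$, $\kappa-4\tau^2\neq0$. They fiber with bundle curvature $\tau$ over the simply connected surface $\mathbb{M}^2(\kappa)$ of curvature $\kappa$, and they include $\mathbb{S}^2\times\R$, $\mathbb{H}^2\times\R$, the Heisenberg group and the Berger spheres. Dom\'inguez-V\'azquez and Manzano~\cite{DM} proved that a surface in $\E$ which is isoparametric, or has constant principal curvatures, is an open part of a homogeneous surface, and they listed these surfaces. Later work has mostly changed the ambient space. For $3$-dimensional isometry groups, homogeneous surfaces are classified in~\cite{DFO} and constant principal curvatures are treated in~\cite{FMS}; for isoparametric hypersurfaces of higher-dimensional products see~\cite{dLP,LTY}. In $\E$ itself, Daniel, Domingos and Vit\'orio~\cite{DDV} classified the surfaces with constant mean and intrinsic curvatures. To our knowledge, all available results on the isoparametric condition in $\E$ use infinitely many equidistant surfaces.

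We show that a single equidistant surface suffices, at any distance. Given an immersed surface $\Sigma$ with (local) unit normal $N$, put $\Phi^r(p)=\exp_p(rN_p)$. By an \emph{equidistant surface} $\Sigma^r$ we mean the restriction of $\Phi^r$, for some $r\neq0$, to a nonempty open set on which it is an immersion. Its shape operator with respect to the normal $\partial_r\Phi^r$ is denoted by $A^r$, and that of $\Sigma$ by $A$.

\begin{theorem}\label{thm:main}
For a connected immersed surface $\Sigma$ in $\E$, $\kappa-4\tau^2\neq0$, the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Sigma$ and one of its equidistant surfaces have constant mean curvature;
\item $\Sigma$ has constant mean curvature, and one of its equidistant surfaces has constant extrinsic curvature $\det A^r$;
\item the mean curvature and the Jacobi potential $|A|^2+\Ric(N)$ of $\Sigma$ are constant;
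\item $\Sigma$ is an open part of a homogeneous surface, that is, by~\cite[Theorem~1.1]{DM}, of a vertical cylinder over a curve of constant curvature, a horizontal slice $(\tau=0)$, or a parabolic helicoid $P_{H,\kappa,\tau}$ $(4H^2+\kappa<0)$.
\end{enumerate}
\end{theorem}

The two constants in (i) may be different. The number of surfaces cannot be lowered to one, since inhomogeneous surfaces of constant mean curvature abound, and Bonnet's theorem shows that $\kappa-4\tau^2\neq0$ is necessary. Condition (iii) is the infinitesimal form of (i), because the Jacobi potential is the derivative of $\tr A^r$ at $r=0$. The proof in~\cite{DM} uses the first three derivatives.

Conditions (i) and (ii) are instances of a much more general rigidity phenomenon, in which the relation between the principal curvatures of $\Sigma^r$ is arbitrary. We call $\Sigma^r$ a \emph{Weingarten surface} if $\df(\tr A^r)\wedge\df(\det A^r)=0$.

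\begin{theorem}\label{thm:wein}
Let $\Sigma$ be a connected immersed surface of constant mean curvature in $\E$, $\kappa-4\tau^2\neq0$, and let $\Sigma^r$ be an equidistant surface.
\begin{enumerate}[label=(\alph*)]
\item $\Sigma^r$ is a Weingarten surface if and only if some nonzero Killing field of $\E$ is everywhere tangent to $\Sigma$.
\item Suppose that $\alpha_0+\alpha_1\tr A^r+\alpha_2(\det A^r+\tau^2)=0$ for a nonzero $\alpha\in\R^3$. Then either $\Sigma$ is an open part of a homogeneous surface, or $\Sigma$ is minimal with constant intrinsic curvature $\kappa<0$ and $\alpha$ is a multiple of $(0,1,r)$.
\end{enumerate}
\end{theorem}

The exception in (b) does occur for all $\kappa<0$, $\tau$ and $r$, see Remark~\ref{rmk:example}. Minimal surfaces of constant intrinsic curvature are classified in~\cite{Dan2,DDV}.

The reason behind these results is that Jacobi fields along the normal geodesics involve exponentials $e^{\pm r\lambda}$, where $\lambda$ depends on the angle between $N$ and the fibers. The frame and the Jacobi equation that we use are those of~\cite[\S4]{DM}. If the angle is not constant, then $e^{r\lambda}$ is transcendental over the remaining coefficients of the problem, so it can be treated as a free parameter and sent to zero. In Section~\ref{sec:prelim} we find $1$-forms which make this dependence explicit. In Section~\ref{sec:wein} we integrate the limit equations and deduce that $A$ depends only on the angle. Such surfaces are studied in Section~\ref{sec:inv}, where Theorem~\ref{thm:wein} is proved. Its part (b) gives (i)$\Rightarrow$(iv) and (ii)$\Rightarrow$(iv) in Theorem~\ref{thm:main}, and (iii)$\Rightarrow$(iv) is the subject of Section~\ref{sec:pot}. The converse implications are clear, since the surfaces equidistant to an orbit are orbits.

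Our method relies on the angle being constant along geodesics. It does not cover homogeneous $3$-manifolds with $3$-dimensional isometry group, and we do not know whether (i) implies homogeneity there.

\section{Preliminaries}\label{sec:prelim}

Put $c=\kappa-4\tau^2\neq0$. The unit Killing field $\xi$ tangent to the fibers satisfies $\overline\nabla_v\xi=\tau\,v\times\xi$. From now on $\Sigma$ is a connected immersed surface with $A=-\overline\nabla N$ and constant mean curvature $H=\frac12\tr A$; in particular it is real analytic. Its angle function is $\nu=\langle N,\xi\rangle$ and its intrinsic curvature is $K=\det A+\tau^2+c\nu^2$, see~\cite{Dan}.

If $\nu$ is constant, then $\Sigma$ is an open part of one of the homogeneous surfaces in Theorem~\ref{thm:main}(iv), by~\cite[Theorem~2.2]{ER} and~\cite[\S1]{DM}. \emph{We therefore assume in all lemmas and propositions that $\nu$ is not constant}, and we pass to smaller open subsets whenever convenient. Write $\nu=\cos\ph$ and
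\[
s=\sin\ph,\quad k=\cot\ph,\quad \rho=cs^2,\quad \lambda^2=-\rho-4\tau^2=c\nu^2-\kappa,\quad \ell=\frac{4\tau^2}{\rho\lambda},
\]
where $\lambda$ is real or purely imaginary. We may suppose that $s>0$ and that $\df\ph$, $\nu$, $\lambda$ and $\lambda^2-4H^2$ have no zeros. Primes denote derivatives in $\ph$ and dots derivatives in $\lambda$. Thus $\rho'=2k\rho$, $\lambda'=-k\rho/\lambda$, and $\ell$ is the logarithmic derivative of $s/\lambda$ with respect to $\lambda$. A function of $\ph$ is called \emph{algebraic} if it is algebraic over $\CC(\lambda)$. The functions $s$ and $\nu$ are algebraic, whereas $e^{r\lambda}$ is not if $r\neq0$.

Let $Jv=N\times v$, and define an orthonormal frame of $\Sigma$ by $\xi=sU_1+\nu N$ and $U_2=JU_1$. Let $\theta_1,\theta_2$ be the dual forms and $a_{ij}=\langle AU_i,U_j\rangle$. Differentiating $\xi$, we find $\df\ph(v)=\langle Av-\tau Jv,U_1\rangle$ and $\langle\overline\nabla_vU_1,U_2\rangle=k\beta(v)$, where $\beta(v)=\langle Av-\tau Jv,U_2\rangle$. That is,
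\begin{equation}\label{eq:forms}
\df\ph=a_{11}\theta_1+(a_{12}+\tau)\theta_2,\qquad \beta=(a_{12}-\tau)\theta_1+a_{22}\theta_2 .
\end{equation}
Cartan's structure equations, including $\df(k\beta)=-K\theta_1\wedge\theta_2$, become
\begin{equation}\label{eq:cartan}
\df\theta_1=k\beta\wedge\theta_2,\qquad \df\theta_2=k\theta_1\wedge\beta,\qquad \df\beta=k(\df\ph\wedge\beta-\rho\,\theta_1\wedge\theta_2),
\end{equation}
and they imply
\begin{equation}\label{eq:exact}
\df(s\theta_1,\,s\theta_2,\,\beta/s)=(-2\tau,\,2H,\,-c)\,\nu\,\theta_1\wedge\theta_2 .
\end{equation}
The principal curvatures are encoded in the $\R^3$-valued $2$-form
\begin{equation}\label{eq:Omega}
\Omega=(\theta_1\wedge\theta_2,\ \df\ph\wedge\theta_2+\theta_1\wedge\beta,\ \df\ph\wedge\beta)=(1,\tr A,\det A+\tau^2)\,\theta_1\wedge\theta_2 .
\end{equation}

We now introduce the forms
\[
\psi=\beta+2\tau\theta_1,\qquad \chi=\theta_2+\frac{2\tau}{\lambda^2}\df\ph,\qquad \gamma=\theta_1-\frac{2\tau}{\rho}\beta,\qquad \sigma_\pm=\chi\mp\frac{\psi}{\lambda}.
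\]
Since $\rho\gamma+2\tau\psi=-\lambda^2\theta_1$, the forms $\theta_1,\theta_2,\beta$ are linear combinations of $\df\ph,\gamma,\sigma_+,\sigma_-$ with coefficients depending only on $\ph$.

\begin{lemma}\label{lem:sigma}
The forms $\df\ph\wedge\sigma_+$ and $\df\ph\wedge\sigma_-$ have no common zero, and
\begin{equation}\label{eq:sigma}
\df(s\gamma)=0,\qquad \df\sigma_\pm=\pm\lambda'\sigma_\pm\wedge\gamma,\qquad \sigma_+\wedge\sigma_-=-\frac{2\rho}{\lambda^3}\,\df\ph\wedge\gamma .
\end{equation}
\end{lemma}

\begin{proof}
The first equation follows from~\eqref{eq:exact}. The second follows from these consequences of~\eqref{eq:cartan}:
\begin{align*}
\df\chi&=k\theta_1\wedge\beta=-\frac{\lambda'}{\lambda}\psi\wedge\gamma,\\
\df(\psi/\lambda)&=\frac{k}{\lambda}\Bigl(2\tau\beta\wedge\theta_2-\rho\,\theta_1\wedge\theta_2+\frac{2\tau\rho}{\lambda^2}\df\ph\wedge\gamma\Bigr)=-\lambda'\chi\wedge\gamma .
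\end{align*}
The definitions give
\begin{equation}\label{eq:contact}
\frac{\lambda}{2}\sigma_+\wedge\sigma_-+\frac{\rho}{\lambda^2}\df\ph\wedge\gamma=-(\df\ph\wedge\theta_1+\psi\wedge\theta_2),
\end{equation}
and the right-hand side vanishes by~\eqref{eq:forms}. At a common zero of $\df\ph\wedge\sigma_\pm$ we would then have $\df\ph\wedge\gamma=0$, and both $\theta_1$ and $\theta_2$ would be multiples of $\df\ph$.
\end{proof}

Changing the sign of $\lambda$ interchanges $\sigma_+$ and $\sigma_-$, so we assume $\df\ph\wedge\sigma_+\neq0$.

Extend $N$ along each normal geodesic as its velocity. As $\xi$ is Killing, $\ph$ is constant along the geodesic. The frame $U_1,U_2$ extends by the same formulas, and $\overline\nabla_NU_i=\tau JU_i$. For $v\in T\Sigma$ consider the Jacobi field $\zeta(t)=\df\Phi^t(v)$, and define $1$-forms on $\Sigma$ by
\[
\zeta=\theta_1^t(v)U_1+\theta_2^t(v)U_2,\qquad -\overline\nabla_N\zeta-\tau J\zeta=\omega^t(v)U_1+\beta^t(v)U_2 .
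\]
Let $\psi^t,\chi^t,\gamma^t,\sigma^t_\pm,\Omega^t$ be built from $\theta_1^t,\theta_2^t,\df\ph,\beta^t$ as above, and put
\[
\va_\pm=(1,\mp\lambda,0),\qquad \vb_\pm=(0,1,\mp\lambda),\qquad \vn=4\tau\,(2\lambda^{-2},0,-1).
\]
Dot and cross products in $\CC^3$ are taken to be bilinear.

\begin{lemma}\label{lem:flow}
For every $t\in\R$ we have $\gamma^t=\gamma-t\,\df\ph$ and $\sigma_\pm^t=e^{\pm t\lambda}\sigma_\pm$. These forms again satisfy~\eqref{eq:sigma}, and
\begin{equation}\label{eq:flow}
-\frac{2\lambda^2}{\rho}\Omega^t=\sum_\pm e^{\pm t\lambda}\Bigl[\bigl(\gamma-(t\pm\ell)\df\ph\bigr)\va_\pm+\df\ph\,\vb_\pm\Bigr]\wedge\sigma_\pm+(\df\ph\wedge\gamma)\,\vn .
\end{equation}
Where $\Phi^t$ is an immersion, $\Omega^t=(1,\tr A^t,\det A^t+\tau^2)\,\theta^t_1\wedge\theta^t_2$.
\end{lemma}

\begin{proof}
By definition, $\partial_t\theta_1^t=2\tau\theta_2^t-\omega^t$ and $\partial_t\theta_2^t=-\psi^t$. The operator $\overline R(\cdot,N)N$ has eigenvectors $U_1,U_2$ with eigenvalues $\tau^2$ and $\tau^2+\rho$, see~\cite[\S4]{DM}. Hence the Jacobi equation reads $\partial_t\omega^t=0$, $\partial_t\beta^t=\rho\,\theta_2^t$. Thus $\omega^t=\df\ph$, which gives the last assertion because $A^t\zeta=-\overline\nabla_N\zeta$. Moreover
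\[
\partial_t\gamma^t=-\df\ph,\qquad \partial_t\chi^t=-\psi^t,\qquad \partial_t\psi^t=-\lambda^2\chi^t .
\]
This yields $\gamma^t$ and $\sigma^t_\pm$, and substitution shows that they satisfy~\eqref{eq:sigma}. For $t=0$, the components of the right-hand side of~\eqref{eq:flow} are
\[
2\gamma\wedge\theta_2-\frac{4\tau}{\rho}\df\ph\wedge\theta_1,\qquad 2\gamma\wedge\psi+2(1+\lambda\ell)\,\df\ph\wedge\theta_2,\qquad 2\,\df\ph\wedge(\psi-2\tau\gamma).
\]
They agree with those of the left-hand side, because $1+\lambda\ell=-\lambda^2/\rho$ and~\eqref{eq:contact} vanishes. The same computation with the forms at time $t$ proves~\eqref{eq:flow} in general.
\end{proof}

We also need the Codazzi equation in complex form (compare~\cite{FM}). Put $\theta=\theta_1+i\theta_2$, define $\partial,\bar\partial$ by $\df f=(\partial f)\theta+(\bar\partial f)\bar\theta$, and let $\eta=H-i\tau$ and $p=\partial\ph$. Then $2p-\eta=a_{11}-H-ia_{12}$, and
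\[
\df\ph-i\beta=(2p-\eta)\theta+\bar\eta\bar\theta,\qquad \df\theta=-ik\beta\wedge\theta=k(\bar p-\bar\eta)\,\theta\wedge\bar\theta .
\]
Differentiating the first identity with the help of~\eqref{eq:cartan} gives
\begin{equation}\label{eq:codazzi}
\bar\partial p=k\bigl((2p-\eta)(\bar p-\bar\eta)+\tfrac14\rho\bigr).
\end{equation}

\begin{lemma}\label{lem:circle}
Suppose that $q=p-\mu$ satisfies $|q|^2=R>0$, where $\mu$ and $R$ are functions of $\ph$. Put $f=k(2\mu-\eta)-\mu'$ and $g=k(2\mu-\eta)(\bar\mu-\bar\eta)+\frac14k\rho-\mu'\bar\mu$. Then
\begin{gather}
\bar\partial q=2kq(\bar p-\bar\eta)+f\bar q+g,\label{eq:dq}\\
\re\bigl(\partial\Psi-k(p-\eta)\Psi\bigr)=0,\quad\text{where}\quad \Psi=2k(\bar p-\bar\eta)+\frac{f\bar q^2+g\bar q}{R}-\frac{R'}{2R}\bar p .\label{eq:circle}
\end{gather}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:dq} is a restatement of~\eqref{eq:codazzi}, and it shows that $\Psi=i\bar\partial(\arg q)$. Equation~\eqref{eq:circle} expresses that $\df(\arg q)=i\bar\Psi\theta-i\Psi\bar\theta$ is closed.
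\end{proof}

\section{Surfaces with a Weingarten equidistant surface}\label{sec:wein}

Fix $r\neq0$, put $z=e^{r\lambda}$, and write $\Omega^r=\vF\,\theta_1\wedge\theta_2$. The hypothesis of the next result holds if $\Sigma^r$ is a Weingarten surface, and also if $\alpha\cdot\Omega^r=0$ for a nonzero $\alpha\in\R^3$.

\begin{proposition}\label{prop:wein}
If $\det(\vF,U_1\vF,U_2\vF)=0$, then the $a_{ij}$ are functions of $\ph$ on some nonempty open subset of $\Sigma$.
\end{proposition}

\begin{proof}
Suppose not. We may then assume that $\df a_{11}\wedge\df\ph$ or $\df a_{12}\wedge\df\ph$ has no zeros. Either $\vF\equiv0$, or the induced map to $\R\mathbb{P}^2$ has rank at most one. After shrinking $\Sigma$, there are two cases:
\begin{itemize}
\item $\vF$ is a multiple of a nowhere zero vector $\vP(\ph)$;
\item there are analytic coordinates $(\ph,u)$ such that $\vF$ is a multiple of an analytic vector $\vP(u)$, with $\vP$ and $\vP_u$ linearly independent.
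\end{itemize}
Let $\vh=(-2H,1,0)$. Then $\vh\cdot\Omega^0=0$, $\vh\cdot\va_\pm=-2H\mp\lambda$ and $\vh\cdot\vb_\pm=1$.

\smallskip
\emph{Step 1: the first case is impossible.} Define a $\CC^5$-valued function $\Pi$ by
\[
(\gamma\wedge\sigma_+,\ \df\ph\wedge\sigma_+,\ \gamma\wedge\sigma_-,\ \df\ph\wedge\sigma_-,\ \df\ph\wedge\gamma)=\Pi\,\theta_1\wedge\theta_2,
\]
and fix a level curve of $\ph$. By~\eqref{eq:forms} and the last equation in~\eqref{eq:sigma}, the functions $1,a_{11},a_{12},\det A$ are linear in $\Pi$ along this curve. The point $(a_{11},a_{12},\det A)$ takes infinitely many values on the paraboloid $\det A=H^2-(a_{11}-H)^2-a_{12}^2$, no three of them collinear. So $\Pi$ takes three linearly independent values.

Write the right-hand side of~\eqref{eq:flow} as $L_t(\Pi)\,\theta_1\wedge\theta_2$. The linear map $L_t\colon\CC^5\to\CC^3$ is onto, so $L_r^{-1}(\CC\vP)$ has dimension three and is spanned by values of $\Pi$. Hence $\vh\cdot L_0$ vanishes on $\ker L_r$, that is, $\vh\cdot L_0=\alpha\cdot L_r$ for some $\alpha\in\CC^3$. Comparing coefficients,
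\[
\alpha\cdot\va_\pm=z^{\mp1}(-2H\mp\lambda),\qquad \alpha\cdot\vb_\pm=z^{\mp1}(1-2rH\mp r\lambda).
\]
Since $\lambda(\vb_++\vb_-)=\va_--\va_+$, it follows that
\[
z^2\bigl(2H+r\lambda(\lambda-2H)\bigr)=2H+r\lambda(\lambda+2H).
\]
This holds for all $\ph$ in an interval, which is absurd because $z$ is not algebraic.

\smallskip
\emph{Step 2: the limit $z\to0$.} We are thus in the second case. Use the coframe $\df\ph$, $\sigma=\sigma_+^r$. By the last equation in~\eqref{eq:sigma} there are functions $M,w,C$ with
\[
\gamma^r=M\df\ph+w\sigma,\qquad \sigma_-^r=\frac{2\rho}{\lambda^3}w\,\df\ph+C\sigma .
\]
If $\df u=u_1\df\ph+u_2\sigma$, the dual frame is $D_1=\partial_\ph+u_1\partial_u$, $D_2=u_2\partial_u$. The other equations in~\eqref{eq:sigma} become
\begin{align}
[D_1,D_2]&=\lambda'MD_2,\label{eq:c0}\\
D_1(sw)-sD_2M&=\lambda'Msw,\label{eq:c1}\\
D_1C-\frac{2\rho}{\lambda^3}D_2w&=2\lambda'MC-\frac{2\rho\lambda'}{\lambda^3}w^2.\label{eq:c2}
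\end{align}
Put $Q=MC-2\rho w^2/\lambda^3$, so that $\gamma^r\wedge\sigma^r_-=Q\,\df\ph\wedge\sigma$. By~\eqref{eq:flow} with $t=r$, the vector
\[
\vT=(M-\ell)\va_++\vb_++w\,\vn+(Q+\ell C)\va_-+C\vb_-
\]
is a multiple of $\vP(u)$. By~\eqref{eq:flow} with $t=0$, the equation $\vh\cdot\Omega^0=0$ reads
\begin{equation}\label{eq:cmc}
1-(\lambda+2H)(M+r-\ell)+z(\vh\cdot\vn)w+z^2\bigl[(\lambda-2H)(Q+(r+\ell)C)+C\bigr]=0 .
\end{equation}

We work with meromorphic germs in $(\ph,u)$ at a fixed point. Let $\mathcal K$ be the field generated by $s,\nu,\lambda$ and the complex-valued meromorphic germs in $u$ alone. It is closed under $\partial_\ph$ and $\partial_u$. Freezing $u$ at a generic value shows that $z$ is transcendental over $\mathcal K$.

Since $\det(\va_-,\vb_-,\vP)=(\lambda^2,-\lambda,1)\cdot\vP(u)\not\equiv0$, the condition on $\vT$ expresses $Q$ and $C$ as affine functions of $(M,w)$ with coefficients in $\mathcal K$. Then~\eqref{eq:cmc} gives
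\[
M=\ell+m+z(f_1+f_2w),\qquad m=\frac{1}{\lambda+2H}-r,
\]
with $f_1,f_2\in\mathcal K(z)$ regular at $z=0$. The definition of $Q$ is now a quadratic equation for $w$ whose coefficients lie in $\mathcal K(z)$ and are regular at $z=0$, and whose leading coefficient does not vanish at $z=0$. Consequently $\mathcal K(z,w)$ embeds in the field of formal Laurent series $\overline{\mathcal K}((z^{1/2}))$ over the algebraic closure of $\mathcal K$, and $M,w,C$ are sent into $\mathcal O=\overline{\mathcal K}[[z^{1/2}]]$.

The derivations $\partial_\ph,\partial_u$ extend uniquely to $\overline{\mathcal K}$, and then termwise to series by $\partial_\ph z^j=jr\lambda'z^j$ and $\partial_uz^j=0$. The embedding commutes with them, because it does so on $\mathcal K(z)$ and $w$ is algebraic over $\mathcal K(z)$. Taking the constant term is a ring homomorphism $\mathcal O\to\overline{\mathcal K}$ which also commutes with them. We denote it by a subscript $0$. Finitely many elements of $\overline{\mathcal K}$ can be regarded as holomorphic functions of $(\ph,u)$ on a small open subset of $\CC^2$. We have $M_0=\ell+m$, and
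\begin{equation}\label{eq:T0}
\vT_0=\vV+w_0\vn+C_0\vE-\frac{2\rho}{\lambda^3}w_0^2\,\va_-
\end{equation}
is a multiple of $\vP(u)$, where
\[
\vV=m\va_++\vb_+=(m,\,1-\lambda m,\,-\lambda),\qquad \vE=(m+2\ell)\va_-+\vb_- .
\]
So $\vT_0$ and its first derivatives are orthogonal to $\alpha(u)=\vP\times\vP_u\neq0$. In Steps 3 and 4 we prove that
\begin{equation}\label{eq:special}
\tau=0,\qquad rH\in\{0,1\},\qquad \alpha(u)\text{ is a multiple of }(2H,1,r).
\end{equation}

\smallskip
\emph{Step 3: the case $\partial_uw_0\equiv0$.} We first check that $\vT_0\not\equiv0$. Otherwise, the product of~\eqref{eq:T0} with $(\lambda^2,-\lambda,1)$ gives $2\tau w_0=\lambda(1-\lambda m)$. As $r\neq0$, this means that $\tau\neq0$ and that $w_0$ is a rational function growing like $\lambda^2$ at infinity. The third component of~\eqref{eq:T0} gives $C_0=3-2\lambda m$. In the first component the last term then grows like $\lambda^3$ and the others are $O(\lambda)$, a contradiction.

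Thus $\vT_0$ is a nonzero multiple of $\vP$, so $\partial_u\vT_0=(\partial_uC_0)\vE$ is not zero. It follows that $\alpha(u)\cdot\vE=0$, that is,
\[
(\alpha_0+\lambda\alpha_1)(m+2\ell)+\alpha_1+\lambda\alpha_2=0 .
\]
Fixing $u$, we see that the rational function $m+2\ell$ has at most one finite pole. If $\tau\neq0$ it has poles at $\pm2i\tau$, so $\tau=0$. Comparing with $m=(1-2rH-r\lambda)/(\lambda+2H)$, we obtain~\eqref{eq:special} with $rH=1$.

\smallskip
\emph{Step 4: the case $\partial_uw_0\not\equiv0$.} Equations~\eqref{eq:c1} and~\eqref{eq:c2} form a linear system for $u_1,u_2$ with coefficients in $\mathcal K(z,w)\cap\mathcal O$. Its determinant $s(M_uC_u-2\rho w_u^2/\lambda^3)$ is a unit of $\mathcal O$, because $M_0$ does not depend on $u$. Hence $u_1,u_2\in\mathcal K(z,w)\cap\mathcal O$. We replace $u_1,u_2$ by their constant terms in the definition of $D_1,D_2$. Then \eqref{eq:c0}--\eqref{eq:c2} hold for $M_0,w_0,C_0$, with $D_2M_0=0$.

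These equations can be integrated. The function $G=(\lambda+2H)s\lambda^{-1}e^{-r\lambda}$ satisfies $G'=\lambda'M_0G$ and is not algebraic. Put $W=sw_0/G$ and $B=D_2W/G$. Equations~\eqref{eq:c1}, \eqref{eq:c0} and~\eqref{eq:c2} give, in this order,
\[
D_1W=0,\qquad D_1B=0,\qquad D_1(C_0/G^2)=\frac{2cs}{\lambda^3}B-\frac{2c\lambda'}{\lambda^3}W^2 .
\]
We take $(\ph,W)$ as new coordinates, so that $D_1=\partial_\ph$. A primitive of $2cs/\lambda^3$ is the algebraic function $Z=2c\nu/(\kappa\lambda)$ if $\kappa\neq0$, or $Z=c\nu/\lambda^3$ if $\kappa=0$. Therefore $C_0=G^2(cW^2/\lambda^2+BZ+I)$, where $B$ and $I$ depend only on $W$, and
\[
\vT_0=\vV+G\,\frac{W}{s}\,\vn+G^2\Bigl[\Bigl(\frac{cW^2}{\lambda^2}+BZ+I\Bigr)\vE-\frac{2cW^2}{\lambda^3}\va_-\Bigr].
\]
For fixed $W$, the identity $\det(\vT_0,\partial_\ph\vT_0,\partial_W\vT_0)=0$ is a polynomial equation for $G$ with algebraic coefficients, so all the coefficients vanish. We have
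\[
\vV\times\dot\vV=(-1-\lambda^2\dot m,\ m-\lambda\dot m,\ -m^2-\dot m).
\]
The coefficient of $G$ gives $0=(\vV\times\dot\vV)\cdot\vn=4\tau(m^2-\dot m-2\lambda^{-2})$. This rational function tends to $4\tau r^2$ at infinity, so $\tau=0$. Now $\vn=0$, $\ell=0$, and
\[
(\vV\times\dot\vV)\cdot\vE=-2\lambda\dot m(1+\lambda m),\qquad (\vV\times\dot\vV)\cdot\va_-=-1+\lambda m-2\lambda^2\dot m .
\]
Hence the coefficient of $G^2$ gives
\[
2cW(1-\lambda m)(1+\lambda^2\dot m)=\lambda^4\dot m(1+\lambda m)(B_WZ+I_W).
\]
Since $\nu^2=1+\lambda^2/\kappa$, the function $Z=2\nu/\lambda$ is not rational in $\lambda$, so $B_W=0$. As $1+\lambda^2\dot m=4H(\lambda+H)/(\lambda+2H)^2$, the left-hand side is bounded at infinity, whereas $\lambda^4\dot m(1+\lambda m)\sim r\lambda^3$. So $I_W=0$, and then $H=0$. It follows that $\partial_W\vT_0$ is a nonzero multiple of
\[
\lambda\vE-2\va_-=(-1-r\lambda,\ -r\lambda^2,\ \lambda^2).
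\]
This vector is orthogonal to $\alpha(u)$ for all $\lambda$, which proves~\eqref{eq:special} with $H=0$.

\smallskip
\emph{Step 5: exclusion of~\eqref{eq:special}.} We return to the surface $\Sigma$. Since $\tau=0$, Lemma~\ref{lem:flow} gives $\theta_1^r=\theta_1-r\,\df\ph$ and
\[
\theta_2^r=\cosh(r\lambda)\theta_2-\lambda^{-1}\sinh(r\lambda)\beta,\qquad \beta^r=\cosh(r\lambda)\beta-\lambda\sinh(r\lambda)\theta_2 .
\]
By~\eqref{eq:special},
\begin{equation}\label{eq:last}
0=(2H,1,r)\cdot\Omega^r=\bigl(2H\theta_1+(1-2rH)\df\ph\bigr)\wedge\theta_2^r+\theta_1\wedge\beta^r .
\end{equation}

If $H=0$, this says that $\det A=-\lambda^2$, or $4|p|^2=-\rho$. Then~\eqref{eq:codazzi} gives $\bar\partial(p/s)=0$. Being holomorphic of constant modulus, $p/s$ is constant. So the $a_{ij}$ are functions of $\ph$, contrary to our assumption.

If $rH=1$, equation~\eqref{eq:last} says that $a_{22}^2+a_{12}^2+\lambda^2=2a_{22}\lambda\coth(r\lambda)$. This is the situation of Lemma~\ref{lem:circle}, with
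\[
\mu=H-\frac\lambda2\coth(r\lambda),\qquad R=\frac{\lambda^2}{4\sinh^2(r\lambda)} .
\]
As $\lambda'=k\lambda$, we have $f/R=kS$, where $S=(2\mu-H-\lambda\dot\mu)/R$. Using the conjugate of~\eqref{eq:dq} and $q\bar q=R$, we write $\partial\Psi-k(p-H)\Psi$ as a linear combination of $\bar q^2,\bar q,1,q$ with coefficients depending on $\ph$. The coefficient of $\bar q^2$ is $\mu(kS)'+3k^2(\mu-H)S$. It vanishes by~\eqref{eq:circle}, because $(\ph,\arg q)$ are local coordinates. Since $k'=-k^2/\nu^2$, we get
\[
\frac{\lambda\dot S}{S}=\frac{\kappa}{\kappa+\lambda^2}-3+\frac{3H}{\mu},
\]
an identity between meromorphic functions of $\lambda\in\CC$. As $\lambda\to+\infty$, the left-hand side is asymptotic to $2|r|\lambda$ and the right-hand side tends to $-3$. This contradiction finishes the proof.
\end{proof}

\section{Invariant surfaces}\label{sec:inv}

We now study the surfaces produced by Proposition~\ref{prop:wein}.

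\begin{lemma}\label{lem:killing}
If the $a_{ij}$ are functions of $\ph$, there are local coordinates $(\ph,v)$ in which the coefficients of $\theta_1,\theta_2,\beta$ depend only on $\ph$. The field $X=\partial_v$ is the restriction of a Killing field of $\E$.
\end{lemma}

\begin{proof}
By~\eqref{eq:forms} and~\eqref{eq:cartan}, the form $\df(*\df\ph)$ equals a function of $\ph$ times $\df\ph\wedge*\df\ph$, where $*$ is the Hodge operator. So $*\df\ph$ is a function of $\ph$ times an exact form $\df v$, which gives the coordinates. The local flow of $X$ preserves the metric, the orientation, $A$, $\nu$ and the tangent part of $\xi$. By~\cite[Theorem~4.3]{Dan}, these data determine the immersion of a simply connected surface up to an ambient isometry preserving the orientations of base and fibers. The flow is therefore induced by such isometries. They depend smoothly on the parameter, being determined by their $1$-jets at a point, and differentiation yields the Killing field.
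\end{proof}

\begin{proposition}\label{prop:linear}
Suppose that $\alpha\cdot\Omega^r=0$ for some $r\neq0$ and some nonzero $\alpha\in\R^3$. Then $H=0$, $K=\kappa<0$, and $\alpha$ is a multiple of $(0,1,r)$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:wein} and Lemma~\ref{lem:killing} provide the field $X$. Put $x=\beta(X)/(cs)$. Since $X$ preserves $\ph,\theta_1,\theta_2,\beta$, Cartan's formula and~\eqref{eq:exact} give
\[
\df x=\nu\,\iota_X(\theta_1\wedge\theta_2),\qquad \df(s\theta_1(X))=2\tau\,\df x,\qquad \df(s\theta_2(X))=-2H\df x .
\]
In the same way,~\eqref{eq:cartan} gives $\frac12\df|X|^2=-k\beta(X)\,\iota_X(\theta_1\wedge\theta_2)=-cx\,\df x$. So there are real constants $c_1,c_2,c_3$ with
\begin{equation}\label{eq:integrals}
s\theta_1(X)=c_1+2\tau x,\qquad s\theta_2(X)=c_2-2Hx,\qquad |X|^2=c_3-cx^2 .
\end{equation}
Thus $(c_1+2\tau x)^2+(c_2-2Hx)^2=s^2(c_3-cx^2)$. This is a quadratic equation for $x$ with leading coefficient $4H^2-\lambda^2$. Hence $x$ is algebraic, and so are
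\[
Y_\pm=\frac s\lambda\sigma_\pm(X)=\frac{c_2-2Hx}{\lambda}\pm\Bigl(x-\frac{2\tau c_1}{\lambda^2}\Bigr).
\]
These functions satisfy
\begin{gather}
(\lambda+2H)Y_++(\lambda-2H)Y_-=2c_2-\frac{8H\tau c_1}{\lambda^2},\label{eq:sum}\\
Y_+Y_-=-\frac{(\lambda^2+4\tau^2)(c_3\lambda^2+cc_1^2)}{c\lambda^4},\label{eq:prod}
\end{gather}
and $Y_+\neq0$ because $\df\ph\wedge\sigma_+\neq0$.

Evaluate~\eqref{eq:flow} on $(\partial_\ph,X)$. We have $\gamma(X)=c_1/s$, and~\eqref{eq:sigma} shows that $(\gamma\wedge\sigma_\pm)(\partial_\ph,X)$ is the derivative of $\mp\sigma_\pm(X)$ with respect to $\lambda$. Therefore
\begin{equation}\label{eq:flowX}
-\frac{2s\lambda}{\rho}\Omega^t(\partial_\ph,X)=\sum_\pm e^{\pm t\lambda}\bigl[(\mp\dot Y_\pm-tY_\pm)\va_\pm+Y_\pm\vb_\pm\bigr]+\frac{c_1}{\lambda}\vn .
\end{equation}
Since $e^{r\lambda}$ is not algebraic, the hypothesis forces
\[
(\alpha_0\mp\lambda\alpha_1)(\pm\dot Y_\pm+rY_\pm)=(\alpha_1\mp\lambda\alpha_2)Y_\pm .
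\]
In particular $(\alpha_0,\alpha_1)\neq(0,0)$ and $\dot Y_+/Y_+=(\alpha_1-\lambda\alpha_2)/(\alpha_0-\lambda\alpha_1)-r$. The logarithmic derivative of an algebraic function tends to zero at infinity, as its Puiseux expansion shows. So $\alpha_1\neq0$, and after scaling, $\alpha=(\alpha_0,1,r)$. Integrating,
\[
Y_\pm=C_\pm(\lambda\mp\alpha_0)^{-j},\qquad j=1-r\alpha_0,
\]
with constants $C_+\neq0$ and $C_-$.

Suppose that $C_-=0$. Then $c_1=c_3=0$ by~\eqref{eq:prod}, and~\eqref{eq:sum} gives $j=1$ and $\alpha_0=-2H$. Hence $\alpha_0=H=0$. From $|X|^2=-cx^2$ we get $c<0$. Also $\lambda$ is real, since otherwise $\sigma_+$ and $\sigma_-$ would be conjugate. Thus $\kappa=c\nu^2-\lambda^2<0$.

Suppose that $C_-\neq0$. The rational function~\eqref{eq:prod} is a constant multiple of $(\lambda^2-\alpha_0^2)^{-j}$, so its zeros are real, and $\tau=0$. If $c_1=0$, then $j=0$, and~\eqref{eq:sum} gives $Y_++Y_-=0$. This means that $\theta_1(X)=\theta_2(X)=0$, which is absurd. So $c_1\neq0$ and~\eqref{eq:prod} has a pole at $0$, whence $\alpha_0=0$, $j=1$ and $c_3=0$. Now $|X|^2=-cx^2$ shows that $\kappa=c<0$ and that $(C_+-C_-)/\lambda=2x\neq0$. Then~\eqref{eq:sum} gives $H=0$.

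In both cases $Y_\pm=C_\pm/\lambda$ and $\tau c_1=0$, so the right-hand side of~\eqref{eq:flowX} equals
\begin{equation}\label{eq:exc}
\sum_\pm\pm\frac{C_\pm}{\lambda^2}\,e^{\pm t\lambda}\,(1\mp t\lambda,\ t\lambda^2,\ -\lambda^2).
\end{equation}
For $t=0$ we obtain $\det A+\tau^2=-\lambda^2$, that is, $K=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wein}]
A nonzero Killing field cannot vanish on an open subset of a surface in a $3$-manifold. If it is tangent to $\Sigma$, its local flow preserves $\tr A^r$ and $\det A^r$, so $\Sigma^r$ is a Weingarten surface.

If $\nu$ is constant, then $\Sigma$ is an open part of a homogeneous surface and the remaining assertions are clear. Otherwise, Proposition~\ref{prop:wein} and Lemma~\ref{lem:killing} give the other implication in (a), and Proposition~\ref{prop:linear} gives (b), on an open subset of $\Sigma$. The conclusions extend to all of $\Sigma$ by analyticity.
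\end{proof}

\begin{remark}\label{rmk:example}
For $\kappa<0$, consider the halfspace model $x_2>0$ of $\E$, with metric
\[
\frac{\df x_1^2+\df x_2^2}{-\kappa x_2^2}+\Bigl(\df x_3-\frac{2\tau}{\kappa x_2}\df x_1\Bigr)^2 .
\]
Minimal surfaces invariant under $X=\partial_{x_1}$ are governed by a second order ordinary differential equation, and there is one tangent to any given plane containing $X$. The minimal homogeneous surfaces have $\nu^2\in\{0,1,\kappa/c\}$, see~\cite[\S2]{DM}, so a generic plane yields a surface with nonconstant angle.

On this surface, $\nu\,\theta_1\wedge\theta_2$ is up to sign the pullback of the area form of the base, so $x=\pm(\kappa x_2)^{-1}+\mathrm{const}$. Comparing~\eqref{eq:integrals} with $|X|^2=-c(\kappa x_2)^{-2}$ and $s\theta_1(X)=\langle X,\xi\rangle=-2\tau(\kappa x_2)^{-1}$, we find that this constant, $c_3$ and $c_1$ all vanish. By~\eqref{eq:prod} and~\eqref{eq:sum}, $Y_-=0$ and $Y_+=C_+/\lambda$. Then~\eqref{eq:exc} shows that $\Phi^r$ is an immersion where $r\lambda\neq1$, and that $\tr A^r+r(\det A^r+\tau^2)=0$ for every $r$.
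\end{remark}

\begin{remark}
Proposition~\ref{prop:linear} also excludes $\alpha=(1,0,0)$, the case in which $\Phi^r$ collapses $\Sigma$ to a point or a curve. Since the angle is constant along geodesics, it follows that no open part of a geodesic sphere of $\E$ has constant mean curvature, and that a tube around a regular curve has constant mean curvature only if the curve lies in a fiber.
\end{remark}

\section{Surfaces with constant Jacobi potential}\label{sec:pot}

It remains to prove (iii)$\Rightarrow$(iv) in Theorem~\ref{thm:main}. Under our standing assumption that $H$ is constant and $\nu$ is not, this amounts to the following statement.

\begin{proposition}
The function $|A|^2+\Ric(N)$ is not constant.
\end{proposition}

\begin{proof}
Put $q=p-\eta/2$ and $R=|q|^2$. Then $|A|^2=2H^2+8R$ and $\Ric(N)=2\tau^2+\rho$. Suppose that $8R+\rho$ is constant. Then $R$ is a nonconstant even polynomial in $\nu$, and we may assume that $R>0$. Lemma~\ref{lem:circle} applies with $\mu=\eta/2$, $f=0$ and $g=k\rho/4=-R'$. Setting $h=g/R$, we have
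\[
\Psi=F_1\bar q+F_0\bar\eta,\qquad F_1=2k+\tfrac32h,\qquad F_0=-k+\tfrac14h .
\]
With $y=\re(\bar\eta q)$, equation~\eqref{eq:circle} becomes
\begin{equation}\label{eq:pot}
(h'-kh)\,y+R(F_1'+kF_1+hF_1)+\tfrac12|\eta|^2(F_0'+kF_0)=0 .
\end{equation}

If $\eta=0$, this says that $sF_1/R=\nu(16R+3\rho)/(8R^2)$ is constant. It is odd in $\nu$, so $16R+3\rho=0$. This is impossible, because $8R+\rho$ is constant and $\rho$ is not.

Let $\eta\neq0$. The function $h'-kh=\frac c4s\,(\nu/R)'$ does not vanish identically, since $\nu/R$ is odd in $\nu$ and nonzero. By~\eqref{eq:pot}, $y$ is locally a function of $\ph$, and hence so is $q$. Then~\eqref{eq:dq} reads $q'\bar p=2kq(\bar p-\bar\eta)+g$. Taking the real part of this equation, and of its product with $p\bar q$, we obtain
\[
(\rho y)'=g(16R+3\rho),\qquad \rho y=-8R^2+2R|\eta|^2-\rho\bigl(\tfrac32R+\tfrac18|\eta|^2\bigr).
\]
As $R'=-g$ and $\rho'=8g$, the second identity gives $(\rho y)'=g(4R-3|\eta|^2+\frac32\rho)$. Comparison with the first yields $\rho=-8R-2|\eta|^2$. Writing $b=2\sqrt R$, we conclude that
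\[
y=-\frac{b^4+6b^2|\eta|^2+|\eta|^4}{8(b^2+|\eta|^2)} .
\]
The inequality $|y|\leq|\eta||q|=\frac12b|\eta|$ now becomes $(b-|\eta|)^4\leq0$. So $R$ is constant, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dan} B.~Daniel, \emph{Isometric immersions into $3$-dimensional homogeneous manifolds}, Comment. Math. Helv. \textbf{82} (2007), 87--131.

\bibitem{Dan2} B.~Daniel, \emph{Minimal isometric immersions into $\mathbb{S}^2\times\R$ and $\mathbb{H}^2\times\R$}, Indiana Univ. Math. J. \textbf{64} (2015), 1425--1445.

\bibitem{DDV} B.~Daniel, I.~Domingos, F.~Vit\'orio, \emph{Constant mean curvature isometric immersions into $\mathbb{S}^2\times\R$ and $\mathbb{H}^2\times\R$ and related results}, arXiv:1911.12630.

\bibitem{dLP} R.~F.~de Lima, G.~Pipoli, \emph{Isoparametric hypersurfaces of $\mathbb{H}^n\times\R$ and $\mathbb{S}^n\times\R$}, preprint, 2024.

\bibitem{DFO} M.~Dom\'inguez-V\'azquez, T.~A.~Ferreira, T.~Otero, \emph{Polar actions on homogeneous $3$-spaces}, arXiv:2505.05898.

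\bibitem{DM} M.~Dom\'inguez-V\'azquez, J.~M.~Manzano, \emph{Isoparametric surfaces in $\E$-spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 269--285; arXiv:1803.06154.

\bibitem{ER} J.~M.~Espinar, H.~Rosenberg, \emph{Complete constant mean curvature surfaces in homogeneous spaces}, Comment. Math. Helv. \textbf{86} (2011), 659--674.

\bibitem{FM} I.~Fern\'andez, P.~Mira, \emph{A characterization of constant mean curvature surfaces in homogeneous $3$-manifolds}, Differential Geom. Appl. \textbf{25} (2007), 281--289.

\bibitem{FMS} T.~A.~Ferreira, F.~Manfio, J.~P.~dos Santos, \emph{Surfaces with constant principal curvatures in three-dimensional metric Lie groups}, arXiv:2612.18890.

\bibitem{HTZ} U.~Hertrich-Jeromin, E.-H.~Tjaden, M.~T.~Z\"urcher, \emph{On Guichard's nets and cyclic systems}, arXiv:dg-ga/9704003.

\bibitem{LTY} H.~Li, R.~Tan, Z.~Yao, \emph{Complete classification of isoparametric hypersurfaces in $\mathbb{H}^m\times\mathbb{H}^n$}, arXiv:2609.34876.

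\end{thebibliography}

\end{document}
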